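\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}

\title{\Large\bfseries Stable Irrationality of Skauli's (2,3)-Fourfold\\
via Chains of Rational Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Skauli's theorem that an explicit
intersection of a quadric and a cubic in $\P^6$, over $\Q$ or $\F_p(t)$, is
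smooth and not geometrically stably rational. On the singular special fibre
we extend the quaternion symbol of Hassett, Pirutka and Tschinkel by zero,
and check that the result is constant along rational curves. No algebraic
cycles, resolutions or alterations are needed.
\end{abstract}

\section{Introduction}

A variety is stably rational if its product with some projective space is
rational. One can often disprove this property by degenerating to a singular
variety that carries an obstruction. This method is due to Voisin
\cite{Voi15}, and was extended by Colliot-Th\'el\`ene and Pirutka
\cite{CTP16}, Totaro \cite{Tot16} and Schreieder \cite{Sch19a,Sch19b}. By a
motivic degeneration argument, Nicaise and Ottem \cite{NO22} showed that a
very general $(2,3)$-complete intersection in $\P^6$ is stably irrational.
Their special fibre is birational to the quadric surface bundle of Hassett,
Pirutka and Tschinkel \cite{HPT18}. Skauli \cite{Ska21} used the same fibre
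to obtain explicit examples, and it is his result that we reprove.

\begin{theorem}\label{thm:main}
Suppose that either $K=\Q$ and $(u,v)=(p,q)$ for distinct primes
$p,q\geq5$, or $K=\F_p(t)$ with $p$ odd and $(u,v)=(t,t-1)$. Then the
equations
\begin{gather*}
u\sum_{i=0}^6x_i^2+v(x_3x_6-x_4x_5)=0,\\
u\sum_{i=0}^6x_i^3+v\bigl(x_0^2x_5+x_1^2x_4+x_2^2x_6
 +x_3(x_3^2+x_4^2+x_5^2-2x_3(x_4+x_5+x_6))\bigr)=0
\end{gather*}
define a smooth complete intersection $X\subset\P^6_K$, and
$X_{\overline K}$ is neither stably rational nor retract rational.
\end{theorem}

The assumption that $p$ is odd is made in \cite[Section 2.5]{Ska21}. It is
necessary: in characteristic $2$ the quadric is singular along a line, so
$X$ is singular.

Skauli specializes a decomposition of the diagonal, pulls it back to an
alteration of a blow-up of the special fibre, and concludes with the
Merkurjev pairing and Schreieder's vanishing theorem. The recent general
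criteria \cite[Theorem 2.2]{Hot26} and \cite[Theorem 2.1]{BBPZ26} rest on the
same tools. Liang and Xu \cite{LX26} work with zero-cycles on open varieties
and valuative criteria for symbols. Closest to our argument is
Colliot-Th\'el\`ene's account \cite{CT19} of \cite{HPT18}; see also
\cite[Chapter 12]{CTS21}. Following \cite[Remarque 1.19]{CTP16}, he
specializes $R$-equivalence in place of rational equivalence. He then passes
to the Chow group of a resolution of the special fibre, in characteristic
zero.

We observe that one can stay with points and rational curves on the singular
fibre itself. Evaluate the symbol $(x_4/x_3,x_5/x_3)$ at points where
$x_3x_4x_5\neq0$, and assign the value $0$ to all other points. By Hensel's
lemma and Faddeev's theorem, this function is constant along every rational
curve. It therefore prevents the generic point from being joined to a
constant point, as retract rationality of $X$ would require. The symbol and
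the local computation come from \cite[Proposition 11]{HPT18}, in the form
given in \cite[Section 3]{CT19}, and the idea of exploiting vanishing along
the boundary is Schreieder's \cite{Sch19a}. We prove what we need from these
sources, assuming only the classical facts in Section~\ref{sec:brauer}.

Section~\ref{sec:prelim} contains the general tools, and
Section~\ref{sec:example} proves the theorem. Smoothness is deduced in
\cite{Ska21} from reduction to the Fermat complete intersection, which is
however singular in characteristics $3$, $5$ and $7$. The appendix supplies
the Jacobian computations for the cases this leaves open. It is not needed
when $q\geq11$ over $\Q$, or $p\geq11$ over $\F_p(t)$.

\section{Rational curves and specialization}\label{sec:prelim}

\subsection{Quaternion symbols}\label{sec:brauer}

Let $E$ be a field of characteristic different from $2$ in which $-1$ is a
square. For $f,g\in E^*$, let $(f,g)\in\Br(E)[2]$ be the class of the
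associated quaternion algebra. We use three standard facts.

\begin{itemize}
\item[(B1)] We have $(f,g)=0$ if and only if the quadratic form
$\langle1,f,g,fg\rangle$ is isotropic \cite[Proposition 1.1.7]{GS06}.

\item[(B2)] (Faddeev.) A class in $\Br(E(T))[2]$ with trivial residue at
every closed point of $\P^1_E$ comes from $\Br(E)$. The residue at a point
can be computed over the completion, and is trivial for a symbol of two
units. Moreover, $\Br(E)\to\Br(E((T)))$ is injective. See
\cite[Chapter 6]{GS06} or \cite[Sections 1.4 and 1.5]{CTS21}.

\item[(B3)] If $S$ is a smooth projective quadric surface over $E$ with
nonsquare discriminant, then $\Br(E)\to\Br(E(S))$ is injective
\cite[Section 2]{CT19}. Indeed, the kernel is
$\Pic(S_{E^{\mathrm{sep}}})^{\mathrm{Gal}}/\Pic(S)$. The Galois group
exchanges the two rulings, so the invariant classes are the multiples of the
hyperplane class.
\end{itemize}

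\subsection{Retract rationality and $R$-equivalence}

\begin{definition}
Let $Z$ be a projective scheme over a field $E$. Two points of $Z(E)$ are
\emph{linked} if they are $f(0)$ and $f(\infty)$ for an $E$-morphism
$f\colon\P^1_E\to Z$. The equivalence relation this generates is Manin's
\emph{$R$-equivalence}.
\end{definition}

A variety $Z$ is \emph{retract rational} if, for some dense open
$V\subset Z$, the inclusion factors as $V\to W\to Z$ with $W$ open in some
$\A^N$. Over an algebraically closed field, stable rationality implies
retract rationality: restrict a birational map
$Z\times\P^m\dashrightarrow\A^N$ to a general slice $Z\times\{\mathrm{pt}\}$.

\begin{lemma}\label{lem:line}
If $Z$ is projective and $V$ is as above, then any two points of $V(L)$ are
linked in $Z_L$, for every extension $L$ of the ground field.
\end{lemma}

\begin{proof}
Take a line through the images of the two points in $W_L$. It maps
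rationally to $Z_L$, and this map extends to $\P^1_L$ since $Z$ is
projective.
\end{proof}

\subsection{Specialization of rational curves}

Let $A$ be a discrete valuation ring with uniformizer $\pi$, fraction field
$L$ and residue field $E$. A vector is \emph{primitive} if its entries lie in
$A$ and at least one is a unit. Reducing primitive coordinates defines a map
$P\mapsto\overline P$ from $\P^n(L)$ to $\P^n(E)$. The next result is known
(see \cite{Kol04} and \cite[Proposition 3.1]{Mad}). We include a direct proof
by the familiar Newton polygon construction.

\begin{proposition}\label{prop:special}
Let $\sX\subset\P^n_A$ be a closed subscheme. If $P_0,P_1\in\sX(L)$ are
linked, then $\overline P_0$ and $\overline P_1$ are $R$-equivalent in
$\sX_E$.
\end{proposition}

\begin{proof}
Write the linking morphism as a finite sum $f(T)=\sum_j\pi^{m_j}e_jT^j$ with
primitive vectors $e_j$. The first and last of these vectors represent $P_0$
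and $P_1$. Consider the lower convex hull of the points $(j,m_j)$. It suffices
to link $[\overline e_i]$ to $[\overline e_l]$ whenever $(i,m_i)$ and
$(l,m_l)$ are the ends of an edge.

Choose $\rho,\mu\in\frac1N\Z$, for some $N$, such that $m_j+\rho j\geq\mu$
for all $j$, with equality exactly on this edge. The discrete valuation ring
$A[\pi^{1/N}]$ still has residue field $E$. The vector
$\pi^{-\mu}f(\pi^\rho T)$ has coefficients in this ring and satisfies the
homogeneous equations of $\sX$. Its reduction
$\overline e_iT^i+\dots+\overline e_lT^l$ therefore defines a morphism
$\P^1_E\to\sX_E$, which sends $0$ to $[\overline e_i]$ and $\infty$ to
$[\overline e_l]$.
\end{proof}

\section{Skauli's (2,3)-complete intersection}\label{sec:example}

\subsection{The example and its special fibre}

We write $(a,b,c,w,x,y,z)$ for $(x_0,\dots,x_6)$, and put $S_d=\sum_ix_i^d$
and
\[
Q_0=wz-xy,\qquad C_0=ya^2+xb^2+zc^2+w(w^2+x^2+y^2)-2w^2(x+y+z).
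\]
Thus $X$ is cut out by $Q=uS_2+vQ_0$ and $C=uS_3+vC_0$.

\begin{proposition}\label{prop:smooth}
The scheme $X$ is a smooth complete intersection of dimension four. In
particular, it is geometrically integral.
\end{proposition}

\begin{proof}
A point of $X$ where the Jacobian has rank less than two reduces modulo $v$
to such a point of $\{S_2=S_3=0\}$. At that point $(x_i^2)_i$ is proportional
to $(x_i)_i$, provided the residue characteristic $\ell$ exceeds $3$. The
nonzero coordinates are then equal, and $S_2=0$ forces their number to be
divisible by $\ell$. This is impossible if $\ell\geq11$. The remaining cases
are Lemmas~\ref{lem:Q}, \ref{lem:57} and~\ref{lem:3}.
\end{proof}

Modulo $u$ we obtain $Y=\{Q_0=C_0=0\}\subset\P^6_{\F_p}$. Its equations can
be written as
\begin{equation}\label{eq:Y}
wz=xy,\qquad ya^2+xb^2+zc^2+wF(w,x,y)=0,
\end{equation}
where $F(w,x,y)=w^2+x^2+y^2-2(wx+wy+xy)$. The form $F$ is symmetric, and
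$F(0,x,y)=(x-y)^2$.

Let $k=\overline{\F}_p$, and let $U\subset Y$ be the open set $wxy\neq0$.
Setting $w=1$ identifies $U$ with the hypersurface
\begin{equation}\label{eq:U}
ya^2+xb^2+xyc^2+F(1,x,y)=0
\end{equation}
in $\A^3\times\mathbb{G}_m^2$. This polynomial defines a smooth quadric
surface over $k(x,y)$, and the coefficient of $a^2$ is invertible on
$\mathbb{G}_m^2$. So $U$ is geometrically integral by Gauss's lemma. We write
$\eta$ for its generic point, which we also view as a point of $Y(k(U))$.

\subsection{Proving irrationality}

\begin{definition}
For a field $E\supset k$ and a point $P=(a:b:c:w:x:y:z)\in Y(E)$, define
$\alpha(P)\in\Br(E)$ by
\[
\alpha(P)=\begin{cases}(x/w,\,y/w)&\text{if }P\in U(E),\\
0&\text{otherwise.}\end{cases}
\]
\end{definition}

This is compatible with field extensions. In particular, $\alpha$ vanishes
at points defined over $k$.

\begin{lemma}\label{lem:nonzero}
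The class $\alpha(\eta)\in\Br(k(U))$ is nonzero.
\end{lemma}

\begin{proof}
The symbol $(x,y)$ is nonzero over $k(x,y)$, since its residue along $x=0$ is
the nonsquare $y$. The quadric \eqref{eq:U} has discriminant
$F(1,x,y)=(x-y-1)^2-4y$, which has distinct roots in $x$ and so is not a
square. Now apply (B3).
\end{proof}

The following lemma takes the place of any analysis of the singularities
of~$Y$.

\begin{lemma}\label{lem:local}
Let $A\supset k$ be a complete discrete valuation ring with fraction field
$L$, and let $P\in Y(L)$. If $\overline P$ lies outside $U$, then
$\alpha(P)=0$.
\end{lemma}

\begin{proof}
We may assume that $P\in U(L)$. Choose primitive coordinates. By (B1) and the
equation $wz=xy$, we must show that $\langle w,x,y,z\rangle$ is isotropic.
Write $(w,x,y,z)=\pi^m(w',x',y',z')$, where $\pi$ is a uniformizer and $m$ is
the least valuation among $w,x,y$.

Suppose that $w',x',y'$ are all units. Then so is $z'=x'y'/w'$. Since
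$\overline P\notin U$ we have $m>0$, so one of $a,b,c$ is a unit. By
\eqref{eq:Y}, $y'a^2+x'b^2+z'c^2\equiv0\pmod\pi$. Hensel's lemma now shows
that $\langle x,y,z\rangle$ is isotropic.

Otherwise, pick a nonunit among $w',x',y'$ and call the other two $r$ and
$s$. At least one of them is a unit, and $F(w',x',y')\equiv(r-s)^2\pmod\pi$.
If $r\equiv s$, then $-r/s$ is a square, so $\langle r,s\rangle$ is
isotropic. If $r\not\equiv s$, then $F(w,x,y)=d^2$ for some $d\in L^*$, and
\eqref{eq:Y} becomes $wd^2+xb^2+ya^2+zc^2=0$.
\end{proof}

\begin{lemma}\label{lem:constant}
For every field $E\supset k$, the function $\alpha$ is constant on the
$R$-equivalence classes of $Y(E)$.
\end{lemma}

\begin{proof}
View a morphism $f\colon\P^1_E\to Y_E$ as a point of $Y(E(T))$, and let
$\beta=\alpha(f)$. Let $s\in\P^1_E$ be a closed point. If $f(s)\in U$, then
$\beta$ is a symbol of two units at $s$. If $f(s)\notin U$, then $\beta$
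vanishes over the completion at $s$, by Lemma~\ref{lem:local}. So all residues
of $\beta$ are trivial, and by (B2) it comes from a class
$\beta_0\in\Br(E)$.

Now let $s$ be $0$ or $\infty$. Then $\beta$ and $\alpha(f(s))$ agree over
the completion at $s$. Indeed, if $f(s)\notin U$ both are zero, and if
$f(s)\in U$ we use that a unit power series is its constant term times a
square. The injectivity in (B2) gives
$\alpha(f(0))=\beta_0=\alpha(f(\infty))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Smoothness is Proposition~\ref{prop:smooth}. Suppose that $X_{\overline K}$
is retract rational. Over some finite extension $K'/K$ there are then an open
set $V\subset X_{K'}$ as in Lemma~\ref{lem:line} and a point $P_0\in V(K')$.
Extend the $u$-adic valuation to $K'$. Let $R$ be its discrete valuation ring
and $k'\subset k$ its finite residue field. The scheme
$\sX=\{Q=C=0\}\subset\P^6_R$ has special fibre $Y_{k'}$.

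The Jacobian minor of $Q_0,C_0$ with respect to $z,a$ is $2awy$, which is
nonzero at $\eta$. So $\sX$ is smooth over $R$ at $\eta$, and
$A=\mathscr{O}_{\sX,\eta}$ is a discrete valuation ring with fraction field
$L=K'(X)$ and residue field $k'(U)$. With respect to $A$, the generic point
$P_1\in V(L)$ reduces to $\eta$, while $P_0$ reduces to a point defined over
$k'$.

The points $P_0$ and $P_1$ are linked over $L$ by Lemma~\ref{lem:line}. By
Proposition~\ref{prop:special}, $\overline P_0$ and $\eta$ are $R$-equivalent
over $k'(U)$, hence over $k(U)$. Lemma~\ref{lem:constant} gives
$\alpha(\eta)=\alpha(\overline P_0)=0$, contradicting
Lemma~\ref{lem:nonzero}.
\end{proof}

\appendix
\section{Smoothness for small primes}

We finish the proof of Proposition~\ref{prop:smooth}, using the gradients
\begin{align*}
\nabla Q_0={}&(0,0,0,z,-y,-x,w),\\
\nabla C_0={}&\bigl(2ay,\ 2bx,\ 2cz,\ 3w^2+x^2+y^2-4w(x+y+z),\\
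&\qquad b^2+2wx-2w^2,\ a^2+2wy-2w^2,\ c^2-2w^2\bigr).
\end{align*}

\subsection{The field $\Q$}

\begin{lemma}\label{lem:Q}
If $u,v$ are odd integers, then $X$ is a smooth fourfold over $\Q$.
\end{lemma}

\begin{proof}
By properness, it suffices to show that $Q$ and $C$ are independent in
$\mathfrak m/\mathfrak m^2$ at each closed point $\mathfrak m$ of
$\P^6_{\Z_{(2)}}$ where they vanish. For then $X$ is regular of codimension
two, hence smooth over $\Q$. Modulo $2$,
\[
\nabla Q=(0,0,0,z,y,x,w),\qquad
\nabla C=(a^2,b^2,c^2,x^2+y^2,x^2+b^2,y^2+a^2,z^2+c^2),
\]
and we need only consider points where these vectors are dependent.

Suppose that $\nabla C=\lambda\nabla Q$, so $a=b=c=0$. If $\lambda=0$, then
$x=y=z=0$ and $Q=w^2$. Otherwise rescale the point so that $\lambda=1$. Then
$y=x^2$, $x=y^2$ and $w=z=x+y$, so $Q=x^3$. In both cases $Q=0$ forces all
coordinates to vanish.

The remaining possibility is $\nabla Q=0$. Then $w=x=y=z=0$ and
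$a+b+c=abc=0$, so $(a:b:c)$ is a permutation of $(1:1:0)$. At these points
$Q\equiv2\pmod{\mathfrak m^2}$, whereas $\nabla C$ is nonzero modulo $2$. This
gives the required independence.
\end{proof}

\subsection{The fields $\F_p(t)$}

Put $\eps=v/u$, so that $K=\F_p(\eps)$, and rescale the equations to
$Q=S_2+\eps Q_0$ and $C=S_3+\eps C_0$. Extend the $\eps$-adic valuation to
$\overline K$. In both proofs below, we assume that $\nabla Q$ and $\nabla C$
are dependent at a point $P\in X(\overline K)$, written in primitive
coordinates, and derive a contradiction. Note that
$\nabla Q(P)\equiv2P\pmod\eps$ is primitive.

\begin{lemma}\label{lem:57}
If $p\in\{5,7\}$, then $X$ is a smooth fourfold over $\F_p(t)$.
\end{lemma}

\begin{proof}
The vector $\nabla C(P)$ is also primitive. So we may scale $P$ by a unit to
make it a critical point of
\[
G=C-\tfrac32Q=\sum_i\bigl(x_i^3-\tfrac32x_i^2\bigr)+\eps H,
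\qquad H=C_0-\tfrac32Q_0.
\]
Then $3x_i(x_i-1)=-\eps\,\partial_iH(P)$, so $P\equiv e\pmod\eps$ for a
nonzero $e\in\{0,1\}^7$. With $\sigma_i=2e_i-1$, the same equation gives
$x_i\equiv e_i-\eps\sigma_i\partial_iH(e)/3\pmod{\eps^2}$. Taylor expansion
at $e$ yields
\[
0=G(P)\equiv-\tfrac12\sum_ie_i+\eps H(e)-\tfrac16\eps^2N(e)\pmod{\eps^3},
\qquad N(e)=\sum_i\sigma_i\bigl(\partial_iH(e)\bigr)^2.
\]
Hence $e$ has exactly $p$ nonzero entries, and $H(e)=N(e)=0$ in $\F_p$.

For $p=7$ this determines $e$, and $H=C_0+2Q_0$. For $p=5$ we have
$H=C_0+Q_0$, which on $\{0,1\}^7$ equals $ay+bx+cz-xy+w(1-x-y-z)$. Here
exactly two entries of $e$ are zero. If $w=0$, then $H(e)\in\{1,2\}$. If
$w=1$, then
\[
H(e)=1-xy-(1-a)y-(1-b)x-(1-c)z.
\]
Up to the symmetry $(a,x)\leftrightarrow(b,y)$, this vanishes only when the
zero entries are $\{a,x\}$, $\{c,x\}$ or $\{c,z\}$. In each of the four
remaining cases $N(e)$ is nonzero modulo $p$:
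\[
\begin{array}{c|c|c|c}
p&e&\nabla H(e)&N(e)\\\hline
7&(1,1,1,1,1,1,1)&(2,2,2,-5,-1,-1,1)&40\\
5&(0,1,1,1,0,1,1)&(0,0,2,-3,-2,0,0)&9\\
5&(1,1,0,1,0,1,1)&(2,0,0,-3,-2,1,-1)&11\\
5&(1,1,0,1,1,1,0)&(2,2,0,-3,0,0,-1)&16
\end{array}
\]
This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:3}
The scheme $X$ is a smooth fourfold over $\F_3(t)$.
\end{lemma}

\begin{proof}
Now $S_3=S_1^3$, so $\nabla C_0(P)=\lambda\nabla Q(P)$ with $\lambda$
integral. Explicitly,
\begin{equation}\label{eq:three}
\begin{gathered}
a(y-\lambda)=b(x-\lambda)=c(z-\lambda)=0,\qquad
c^2=-w^2-\lambda z+\lambda\eps w,\\
a^2=(w-\lambda)y-w^2-\lambda\eps x,\qquad
b^2=(w-\lambda)x-w^2-\lambda\eps y,\\
x(x-w)+y(y-w)=w(z-\lambda)+\lambda\eps z.
\end{gathered}
\end{equation}
If $\lambda$ is a unit, scale $P$ so that $\lambda=1$. We first work in the
residue field, where $\eps=S_1=S_2=0$ and $\lambda\in\{0,1\}$. Fix
$i\in\F_9$ with $i^2=-1$.

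Suppose that $\lambda=0$. If $w=0$, then $a=b=c=x^2+y^2=0$, and $S_1=S_2=0$
forces $x=y=z=0$. So we may take $w=1$. Then $c^2=-1$, $z=0$ and
$x,y\in\{0,1\}$, so $a,b,c\in i\F_3$. From $S_2=2(x+y-1)=0$ we get
$S_1=a+b+c+2\neq0$, a contradiction.

Thus $\lambda=1$. Either $x=1$ and $b=\pm i(w+1)$, or else $b=0$ and
$x=w^2/(w-1)$. The same holds for $y$ and $a$. Let $n$ be the number of the
coordinates $x,y$ that equal $1$. The last equation of \eqref{eq:three}
becomes
\[
w(z-1)=\begin{cases}-w^3/(w-1)^2&\text{if }n=0,\\
1/(w-1)^2&\text{if }n=1,\\ w-1&\text{if }n=2.\end{cases}
\]

Assume that $z\neq1$, so that $c=0$ and $z=-w^2$. If $n=0$, then
$S_1=-w(w+1)^2/(w-1)$. But $w=0$ makes all coordinates vanish, and $w=-1$
gives $x=1$. If $n=1$ or $n=2$, then $w$ is a root of $(w-1)^2(w^3+w)+1$ or
of $w^3-w-1$, respectively. These polynomials have no root in $\F_9$, so they
are irreducible over $\F_3$. As their degrees are odd, $i\notin\F_3(w)$. Hence
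$S_1=0$ splits into $a+b=0$ and $w+x+y+z=0$. For $n=1$ the first sum is
$\pm i(w+1)\neq0$, and for $n=2$ the second is $-(w+1)^2\neq0$.

Therefore $z=1$, which excludes $n=1$. If $n=0$, then $a=b=w=x=y=0$ and
$S_1=1\pm i\neq0$. So $n=2$ and $w=1$, and $a,b,c$ are nonzero.

We return to $\overline K$. Since $\lambda=1$ and $abc\neq0$, the equations
\eqref{eq:three} give
\[
x=y=z=1,\qquad w=1+\eps,\qquad a^2=b^2=-w^2,\qquad c^2=1-\eps.
\]
Every term of $C(P)$ lies in $\F_9(\eps)$ except for $c^3=(1-\eps)c$, which
does not. Hence $C(P)\neq0$, a contradiction.
\end{proof}

\end{document}
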